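\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\sn}{\operatorname{sn}}

\begin{document}

\title{Localization of rogue waves of arbitrary order on periodic and finite-gap backgrounds in a fifth-order nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of a fifth-order nonlinear Schr\"odinger equation produced by $N$ Darboux transformations at a simple band edge of an elliptic background, or of a finite-gap background of any genus. We prove that each of them is approximated by a single one-fold formula, with an error bound valid on the whole $(x,t)$ plane and uniform in all free parameters. The solution is a rogue wave if and only if all roots of an associated Adler--Moser polynomial recede from the real axis. On the $dn$ wave this always happens. On the $cn$ wave it happens for every $N$, except at one explicit value of the fifth-order coefficient for each edge. At that value, for every algebraic modulus and for all but countably many moduli, the solution is a rogue wave precisely when $N\not\equiv1\pmod 3$. These rogue waves decay as $|t|^{-1/3}$ instead of $|t|^{-1}$. We also derive an exact relation between the excess intensity of a rogue wave and the slope of the modulation instability gain.
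\end{abstract}

\maketitle

\section{Introduction}

A rogue wave (RW) is a disturbance that grows out of a background wave and later returns to it. Since wave trains in water and in optical fibers are usually modulated, RWs on nonconstant backgrounds have received much attention. For the nonlinear Schr\"odinger (NLS) equation, Chen and Pelinovsky \cite{cp} obtained first-order RWs on the $dn$ and $cn$ waves by applying a Darboux transformation (DT) at an end point of the Lax spectrum. Sinthuja, Manikandan and Senthilvelan \cite{sms} carried this construction over to a fifth-order NLS (FONLS) equation of spin-chain origin. Their solutions are of first order and contain a quadrature that was evaluated numerically. Double-periodic backgrounds were treated afterwards \cite{ss}.

Formulas of higher order are now available on elliptic backgrounds. Feng, Ling and Takahashi \cite{flt} derived them for the NLS equation. Shi and Feng \cite{sf} recently gave Schur-polynomial determinants for the same equation and examined their far field. Such a formula does not always describe a RW. Chen, Pelinovsky and White \cite{cpw} showed that the first-order NLS solution becomes an algebraic soliton when the modulation instability (MI) band is tangent to the imaginary axis. Ling and Sun \cite{ls} formulated a general correspondence for elliptic backgrounds, in which baseband MI gives RWs and baseband stability gives solitons, extending the plane-wave principle of Ref.~\cite{baronio}. On the plane wave, RWs with large parameters split into first-order peaks located by the roots of Yablonskii--Vorob'ev and Adler--Moser polynomials \cite{yy1,yy2,linling}. In the Sasa--Satsuma equation, roots of related polynomials decide whether a rational solution leaves solitons behind \cite{yy3}. We owe the use of such roots to these works.

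To our knowledge, no necessary and sufficient condition for localization has been proved that covers all orders and all parameter values, even on the $cn$ wave. In this work we prove one, for backgrounds of any genus. We replace large-parameter expansions by an estimate for Wronskians that holds uniformly. It reduces the solution of order $N$ to a one-fold formula with a controlled error, and it bounds the distance to the background from above and from below.

For the $dn$ and $cn$ waves of Ref.~\cite{sms} we then decide localization for all orders and find the sharp decay rates. The outcome shows that the slope of the MI gain at the edge does not settle the question beyond first order. There is a curve in the parameter plane on which this slope vanishes and the first-order $cn$ solution is a soliton. At all but countably many points of this curve the orders $2,3,5,6,\dots$ are RWs, while the orders $1,4,7,\dots$ are not. When the slope is nonzero, its product with the space-time excess intensity of the RW equals $\pi N(N+1)$.

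The paper is arranged as follows. Section II presents the model and the iterated DT. Section III gives the spectral data of the backgrounds. In Sec.~IV we construct the solutions and prove the uniform approximation and the localization criterion. In Sec.~V we relate the criterion to MI and evaluate it on the $dn$ and $cn$ waves. Section VI contains our conclusions.

\section{Model and $N$-fold Darboux transformation}

The FONLS equation with real parameter $\epsilon$ is
\begin{align}
ir_t+r_{xx}+2|r|^2r-ir_x-i\epsilon\big[&r_{xxxxx}+10|r|^2r_{xxx}+20\bar r r_xr_{xx}\nonumber\\
&+30|r|^4r_x+10(r|r_x|^2)_x\big]=0.
\label{eq}
\end{align}
It is the compatibility condition of $\varphi_x=U\varphi$, $\varphi_t=V\varphi$, where \cite{ftz,sms}
\begin{equation}
U=\begin{pmatrix}\lambda&r\\-\bar r&-\lambda\end{pmatrix},\qquad
V=\begin{pmatrix}A(\lambda)&B(\lambda)\\-\overline{B(-\bar\lambda)}&-A(\lambda)\end{pmatrix},
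\label{lax}
\end{equation}
\begin{align*}
A={}&2i\lambda^2+\lambda+i|r|^2+\epsilon\big[16\lambda^5+8\lambda^3|r|^2+(4\lambda^2+6|r|^2)(\bar rr_x-r\bar r_x)\\
&+2\lambda(r\bar r_{xx}+\bar rr_{xx}-|r_x|^2+3|r|^4)+\bar rr_{xxx}-r\bar r_{xxx}+r_x\bar r_{xx}-\bar r_xr_{xx}\big],\\
B={}&2i\lambda r+ir_x+r+\epsilon\big[16\lambda^4r+8\lambda^3r_x+4\lambda^2(r_{xx}+2|r|^2r)+2\lambda(r_{xxx}+6|r|^2r_x)\\
&+r_{xxxx}+8|r|^2r_{xx}+2r^2\bar r_{xx}+4|r_x|^2r+6\bar rr_x^2+6|r|^4r\big].
\end{align*}

Let $\psi=(f,g)^T$ be a nonzero solution at $\lambda_0$, with $\alpha=\re\lambda_0>0$, and put $\Pi=\psi\psi^\dagger/|\psi|^2$. The one-fold DT \cite{ms,ftz} is
\begin{equation}
G(\lambda)=I-\frac{2\alpha}{\lambda+\bar\lambda_0}\Pi,\qquad
\hat r=r+\frac{4\alpha f\bar g}{|f|^2+|g|^2}.
\label{dt}
\end{equation}
The function $\hat r$ solves (\ref{eq}), and $G$ maps solutions of the Lax pair of $r$ to those of $\hat r$. Clearly $|\hat r-r|\le2\alpha$. Differentiating $\log|\psi|^2$ twice with $\psi_x=U\psi$ gives $|\hat r|^2=|r|^2+\partial_x^2\log|\psi|^2$.

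\subsection{Iteration as orthogonalization}

Let $\psi(\eta)$ be a solution at $\lambda(\eta)$, with both analytic in $\eta$ and $\lambda(0)=\lambda_0$. The generalized DT of Guo, Ling and Liu \cite{gll} is the recursion
\begin{equation}
\psi^{[0]}=\psi,\qquad \psi^{[j+1]}(\eta)=\eta^{-1}G_j(\lambda(\eta))\,\psi^{[j]}(\eta),
\label{rec}
\end{equation}
where $G_j$ is built from $\psi^{[j]}(0)$. We need a geometric form of its output. Introduce a variable $y\ge0$ and set
\[
\mathcal E(\eta)=e^{-\lambda(\eta)y}\psi(\eta)=\sum_j\mathcal E_j\eta^j\in L^2(\mathbb R_+;\mathbb C^2).
\]
Assume that $\mathcal E_0,\dots,\mathcal E_{N-1}$ are linearly independent at every $(x,t)$. Let $\eta^j\mathcal E^{[j]}(\eta)$ be the component of $\mathcal E(\eta)$ orthogonal to $\mathcal E_0,\dots,\mathcal E_{j-1}$. With $\lambda=\lambda(\eta)$ and $\lambda'=\lambda(\eta')$, we claim that for $j\le N$
\begin{equation}
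\mathcal E^{[j]}(\eta)\big|_{y=0}=\psi^{[j]}(\eta),\qquad
\langle\mathcal E^{[j]}(\eta'),\mathcal E^{[j]}(\eta)\rangle=\frac{\psi^{[j]}(\eta')^\dagger\psi^{[j]}(\eta)}{\lambda+\bar\lambda'}.
\label{gs}
\end{equation}
This is evident for $j=0$. If it holds for some $j<N$, then $|\psi^{[j]}(0)|^2=2\alpha\|\mathcal E^{[j]}(0)\|^2\neq0$, so $G_j$ is defined. One Gram--Schmidt step gives
\[
\eta\,\mathcal E^{[j+1]}(\eta)=\mathcal E^{[j]}(\eta)-\frac{2\alpha\,\psi^{[j]}(0)^\dagger\psi^{[j]}(\eta)}{(\lambda+\bar\lambda_0)|\psi^{[j]}(0)|^2}\,\mathcal E^{[j]}(0).
\]
Setting $y=0$ yields the first identity for $j+1$. The second follows by taking inner products and using
\[
G(\lambda')^\dagger G(\lambda)=I-\frac{2\alpha(\lambda+\bar\lambda')}{(\bar\lambda'+\lambda_0)(\lambda+\bar\lambda_0)}\,\Pi .
\]

Let $W$ be the span of $\mathcal E_0,\dots,\mathcal E_{N-1}$, and let $\tau=\prod_{j<N}\|\mathcal E^{[j]}(0)\|^2$ be their Gram determinant. Adding up the $N$ steps, we obtain a smooth global solution
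\begin{equation}
\hat r=r+\Phi(W),\qquad \Phi(W)=2\sum_{j=1}^Nv_{j,1}(0)\,\overline{v_{j,2}(0)},\qquad
|\hat r|^2=|r|^2+\partial_x^2\log\tau .
\label{phi}
\end{equation}
Here $v_j(y)=(v_{j,1},v_{j,2})^T$ is an orthonormal basis of $W$. The sum does not depend on its choice.

\subsection{Band edges}

Let $r$ be a bounded smooth solution. We call $\lambda_0$, with $\alpha=\re\lambda_0>0$, a \emph{simple band edge} of $r$ if for small $\zeta$ the Lax pair has a solution
\begin{equation}
\varphi(\zeta)=e^{\zeta x+\omega(\zeta)t}\,u(x,t;\zeta)\quad\text{at}\quad
\lambda(\zeta)=\lambda_0+\kappa\zeta^2+\cdots,\quad\kappa\neq0,
\label{edge}
\end{equation}
with the following properties:
(i) $\lambda(\zeta)$ is even, $\omega(\zeta)=\omega_1\zeta+\omega_3\zeta^3+\cdots$ is odd, and both are analytic;
(ii) $u=\sum_ju_j\zeta^j$ is analytic in a fixed disc and bounded there uniformly in $(x,t)$;
(iii) $\Delta=\det(u_0,u_1)\neq0$.
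The number $\Delta$ is constant, since it is the determinant of the solutions $\varphi(0)$ and $\varphi_\zeta(0)$ of a traceless system.

Define $e_j(y)$ by $u\,e^{-\lambda(\zeta)y}=\sum_je_j\zeta^j$. Then
\begin{equation}
e_{2l}=e^{-\lambda_0y}\Big[\frac{(-\kappa y)^l}{l!}u_0+\cdots\Big],\qquad
e_{2l+1}=e^{-\lambda_0y}\Big[\frac{(-\kappa y)^l}{l!}u_1+\cdots\Big],
\label{tri}
\end{equation}
where the dots stand for lower powers of $y$. By (iii) the $e_j$ are linearly independent.

Apply (\ref{rec}) to $\varphi$ itself, with $\eta=\zeta$. The $\mathcal E_j$ are then unitriangular combinations of the $e_j$, so after $j$ steps we reach
\begin{equation}
r^{[j]}=r+\Phi(\operatorname{span}\{e_0,\dots,e_{j-1}\}).
\end{equation}
The transformed eigenfunction keeps the form (\ref{edge}), with $u^{[j+1]}=G_ju^{[j]}/\zeta$. This vector is bounded by the maximum principle. Also $\Delta^{[j+1]}=-\kappa\Delta^{[j]}/(2\alpha)$, as one sees from $\det(u(\zeta),u(-\zeta))=-2\Delta\zeta+\cdots$ and $\det G=(\lambda-\lambda_0)/(\lambda+\bar\lambda_0)$. Thus $\lambda_0$ is a simple band edge of every $r^{[j]}$.

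Let $\Pi_j$ be the orthogonal projector onto $u_0^{[j]}$. Since $u_0^{[j+1]}=(I-\Pi_j)u_1^{[j]}$, we have
\begin{equation}
\Pi_{j+1}=I-\Pi_j,\qquad r^{[j+2]}=r^{[j]}.
\label{par}
\end{equation}
Hence $r^{[N]}$ equals $r$ for even $N$ and $r^{[1]}$ for odd $N$. It will be the background of the solution of order $N$.

\section{Periodic travelling waves and their band edges}

Take $r=R(X)e^{ibt}$ with $X=x-ct$, where $R$ is real and
\begin{equation}
R''+2R^3=bR,\qquad R'^2+R^4-bR^2=d.
\label{ode}
\end{equation}
These equations imply $R''''+10R^2R''+10RR'^2+6R^5=(b^2-2d)R$. The bracket in (\ref{eq}) is $e^{ibt}$ times the derivative of the left side. Therefore $r$ solves (\ref{eq}) when
\begin{equation}
c=-1-\epsilon(b^2-2d).
\end{equation}
This value replaces the square-root expression for the speed printed in Ref.~\cite{sms}.

Let $0<k<1$, and let $K$ and $E$ be the complete elliptic integrals. We write $k'=\pm\sqrt{1-k^2}$, \emph{allowing either sign}, and $s=kk'$. The sign selects one of the two edges in the right half-plane. With $m$ the mean value of $R^2$ and $\beta=2\lambda_0^2-b/2$, the two families are
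\begin{equation}
\begin{array}{c|c|c|c|c|c}
R&b&d&m&\lambda_0&\beta\\ \hline
\dn X&2-k^2&-k'^2&E/K&(1+k')/2&k'\\
k\cn X&\ 2k^2-1\ &s^2&\ E/K-k'^2\ &\ (k+ik')/2\ &\ is
\end{array}
\label{tab}
\end{equation}
In both cases $\beta+m\ne0$. For the $cn$ wave this holds because $0<m<k^2$. For the $dn$ wave, the identity $\dn X\,\dn(X+K)=|k'|$ and the inequality of the means give $m>|k'|$.

\subsection{Eigenvalues and eigenfunctions}

Remove the factor $\operatorname{diag}(e^{ibt/2},e^{-ibt/2})$ from $\varphi$. Then $r$ is replaced by $R$ in $U$, and by (\ref{ode}) the time matrix becomes $\mu J-cU$, where
\begin{equation}
J=\begin{pmatrix}2\lambda^2+R^2-b/2&R'+2\lambda R\\R'-2\lambda R&-2\lambda^2-R^2+b/2\end{pmatrix},\qquad
\mu(\lambda)=i+2\epsilon\lambda(4\lambda^2+b).
\end{equation}
Up to a scalar factor, $J$ is the matrix of the nonlinearization method \cite{cp,sms}. It satisfies $J_X=[U,J]$ and $J^2=P(\lambda)I$, with $P=(2\lambda^2-b/2)^2+d$. Since $P(\lambda_0)=0$ and $P'(\lambda_0)=8\lambda_0\beta\neq0$, the relation $Y^2=P(\lambda)$ makes $\lambda$ an even analytic function of $Y$ near $\lambda_0$.

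The matrix $J(\lambda_0)$ has rank one. So there is a nonzero solution $\chi(X;Y)$ of $\chi_X=U\chi$, $J\chi=Y\chi$ that is analytic in $Y$, and $e^{\mu Yt}\chi$ solves the Lax pair. The monodromy matrix over the period $4K$ commutes with $J$ and has determinant one. Hence $\chi$ is a Floquet solution, and its multipliers at $Y$ and $-Y$ are reciprocal. The multiplier is therefore $\pm e^{4K\zeta(Y)}$ with $\zeta(Y)$ odd. The function $e^{-\zeta X}\chi$ is periodic, and
\begin{equation}
\omega=-c\zeta+\mu Y.
\end{equation}

For $Y\ne0$, let $\chi^*$ be the row vector defined by $\chi\chi^*=(I+J/Y)/2$. Then $(\chi^*\chi_\lambda)_X=\chi^*U_\lambda\chi=J_{11}/Y$. Averaging over a period gives
\begin{equation}
\frac{d\zeta}{d\lambda}=\frac{2\lambda^2-b/2+m}{Y},\qquad
\frac{d\omega}{d\zeta}=-c+\frac{\mu'P+\mu P'/2}{2\lambda^2-b/2+m}.
\label{dz}
\end{equation}
At the edge, $d\zeta/dY=(\beta+m)/(4\lambda_0\beta)\neq0$. Thus $\zeta$ is a local parameter and $\kappa=2\lambda_0\beta/(\beta+m)^2$. At $Y=0$ we also have $J\chi=0$ and $J\chi_Y=\chi$, so $\chi$ and $\chi_Y$ are independent. This proves that each $\lambda_0$ in (\ref{tab}) is a simple band edge.

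The second formula in (\ref{dz}) has value $\omega_1$ at $\lambda_0$, and its $\lambda$-derivative there is $3\omega_3/\kappa$. With $\mu$ and $\mu'$ evaluated at $\lambda_0$, this gives
\begin{equation}
\omega_1=-c+\frac{4\lambda_0\beta\mu}{\beta+m},\qquad
\omega_3=\frac{8\lambda_0\beta\,[\beta(\beta+m)(3\lambda_0\mu'+\mu)+4\lambda_0^2m\mu]}{3(\beta+m)^4}.
\label{om}
\end{equation}

We record two consequences of $J(\lambda_0)\chi=0$. First, inserting this kernel vector in (\ref{dt}) gives
\begin{equation}
r^{[1]}=-\frac{k'}{\dn X}\,e^{ibt}\quad(dn\text{ wave}),\qquad
r^{[1]}=-is\,\frac{\sn X}{\dn X}\,e^{ibt}\quad(cn\text{ wave}).
\label{shift}
\end{equation}
As in Ref.~\cite{cp}, this is the seed shifted by $K$, up to a constant phase. Second, the components of $u_0=(f_0,g_0)^T$ satisfy $|f_0|^2:|g_0|^2=|J_{12}|:|J_{21}|$, while $|J_{12}|^2-|J_{21}|^2=8\alpha RR'$. Hence
\begin{equation}
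\nu=\frac{|f_0|^2-|g_0|^2}{|f_0|^2+|g_0|^2}
\label{nu}
\end{equation}
is a periodic function of $X$ that is not identically zero.

\subsection{Finite-gap backgrounds}

Let $r$ be a smooth finite-gap solution with a nonsingular spectral curve $Y^2=P(\lambda)$ of any genus. We use the following standard properties of its Baker--Akhiezer function $\varphi$ (Ref.~\cite{bbeim}, Chap.~4; see also \cite{bt}). It is an eigenvector, with eigenvalue $Y$, of a matrix $J$ that is polynomial in $\lambda$. Up to a factor independent of $(x,t)$, it equals $e^{x\Omega_1+t\Omega_2}$ times a vector of theta quotients with unimodular prefactors. The Abelian integrals $\Omega_j$ have imaginary periods, and modulo periods they are odd under $Y\to-Y$. The arguments of the theta functions move on a compact real torus, on which the denominator has no zero.

Near a branch point with $\re\lambda_0>0$, each $\Omega_j$ is therefore an imaginary constant plus an odd function of $Y$. Call these odd functions $\zeta$ and $\omega$. The remaining factor $u$ is analytic in $Y$ and uniformly bounded. After division by a power of $Y$ we may assume $\varphi\ne0$ at $Y=0$, and then $J\varphi=0$ and $J\varphi_Y=\varphi$ give (iii). So every such branch point at which $d\Omega_1\neq0$ is a simple band edge.

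\section{RW solutions on the periodic background}

In this section $\lambda_0$ is a simple band edge of any bounded background. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ involve constants that depend only on $N$, the background and the edge. They do not depend on $x$, $t$ or the parameters $a_j$ introduced next.

\subsection{The solution of order $N$}

Choose $a_1,a_3,\dots,a_{2N-1}\in\mathbb C$, put $a(\zeta)=\sum a_j\zeta^j$, and set
\begin{equation}
\psi=\frac{e^{a(\zeta)}\varphi(\zeta)-e^{-a(\zeta)}\varphi(-\zeta)}{2\zeta}.
\end{equation}
This solution is analytic in $\eta=\zeta^2$. We denote by $r_N$ the outcome of $N$ steps of (\ref{rec}). Define the variables $z_j$, for odd $j$, and the polynomials $S_l$ by
\begin{equation}
z_1=x+\omega_1t+a_1,\quad z_j=\omega_jt+a_j\ \ (j\ge3),\quad
\exp\Big(\sum_{j}z_j\zeta^j\Big)=\sum_lS_l(z)\zeta^l .
\end{equation}
For $N=1$ the DT uses the unbounded eigenfunction $z_1u_0+u_1$. This is the construction of Ref.~\cite{sms}.

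The Wronskian with respect to $z_1$,
\begin{equation}
\Theta=\operatorname{Wr}(S_1,S_3,\dots,S_{2N-1})=c_N\prod_{j=1}^n\big(x-x_j(t)\big),\qquad n=\frac{N(N+1)}2,
\label{theta}
\end{equation}
is the Adler--Moser polynomial \cite{am}. Here $c_N\ne0$ depends only on $N$. If $z_j$ is given weight $j$, then $\Theta$ is homogeneous of weight $n$.

Let $H$ be the $2N$-dimensional space of functions $e^{-\lambda_0y}v(y)$, where $v$ is a $\mathbb C^2$-valued polynomial of degree less than $N$. Put $p_j(\xi)=\xi^j/j!$. Define a linear map $L$, from the polynomials in $\xi$ of degree less than $2N$ to $H$, by $Lp_j=e_j$. Its entries are bounded, and by (\ref{tri}) its determinant is a nonzero constant times $\Delta^N$. Hence
\begin{equation}
\|L\|+\|L^{-1}\|\lesssim1.
\label{L}
\end{equation}
The Taylor coefficients in $\eta$ of $e^{-\lambda y}\psi$ are
\begin{equation}
\mathcal E_{l-1}=\sum_jS_{2l-1-j}(z)\,e_j=LF_l,\qquad F_l(\xi)=S_{2l-1}(z_1+\xi,z_3,\dots),\quad 1\le l\le N.
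\end{equation}
The $F_l$ have distinct degrees, so these vectors are independent. By (\ref{phi}),
\begin{equation}
r_N=r+\Phi\big(L\operatorname{span}\{F_1,\dots,F_N\}\big)
\label{rN}
\end{equation}
is a smooth global solution of (\ref{eq}), and $|r_N-r|\le2N\alpha$. The Wronskian of the $F_l$ with respect to $\xi$ is $\Theta(x+\xi,t)$.

\subsection{An estimate for Wronskians}

For the moment let $F_1,\dots,F_N$ be any independent polynomials of degree less than $2N$, with Wronskian $\mathcal W(\xi)=C_0\prod_j(\xi-\xi_j)$. Let $\ell_1\le\ell_2$ be the two smallest of the numbers $|\xi_j|$, counted with multiplicity. A missing root counts as $\infty$. Write
\[
\mathbf F=F_1\wedge\dots\wedge F_N=\sum_IF_I\,p_{i_1}\wedge\dots\wedge p_{i_N},\qquad\|\mathbf F\|^2=\sum_I|F_I|^2,
\]
and give $I=\{i_1<\dots<i_N\}$ the weight $|I|=\sum_li_l-N(N-1)/2$. The only set of weight zero is $I_0=\{0,\dots,N-1\}$, and the only set of weight one is $I_1=\{0,\dots,N-2,N\}$. Their coordinates are $F_{I_0}=\mathcal W(0)$ and $F_{I_1}=\mathcal W'(0)$.

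We use the classical view of the Wronskian as a linear map on the Pl\"ucker coordinates \cite{eg}. The set $\mathcal G$ of decomposable $N$-vectors of norm one is compact. At no point of $\mathcal G$ is $\mathcal W$ the zero polynomial, because independent polynomials have a nonzero Wronskian. Therefore $\|\mathcal W\|\asymp\|\mathbf F\|$ for any fixed norm on polynomials of degree at most $N^2$. By compactness again, the norm of a product of polynomials of bounded degree is comparable to the product of their norms. Hence
\begin{equation}
\|\mathbf F\|^2\asymp|C_0|^2\prod_j(1+|\xi_j|^2).
\label{w1}
\end{equation}
Next, $|\mathcal W'(0)|\le N^2|\mathcal W(0)|/\ell_1$ when $\ell_1>0$, and always $|F_{I_1}|\le\|\mathbf F\|$. So
\begin{equation}
|F_{I_1}|\lesssim\frac{\|\mathbf F\|}{1+\ell_1}.
\label{w2}
\end{equation}

Now consider the subset of $\mathcal G$ on which $\mathcal W$ has at most one zero, with multiplicity, in the open unit disc. It is closed by Hurwitz's theorem, hence compact. On it $\mathcal W(0)$ and $\mathcal W'(0)$ cannot both vanish. Thus $\|\mathbf F\|\lesssim|F_{I_0}|+|F_{I_1}|$ whenever $\ell_2\ge1$.

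If $1\le\ell\le\ell_2$, this inequality applies to the rescaled polynomials $F_l(\ell\xi)$. Up to a common factor, their coordinates are $\ell^{|I|}F_I$. For $|I|\ge2$ we obtain $|F_I|\lesssim\ell^{-2}|F_{I_0}|+\ell^{-1}|F_{I_1}|$. Letting $\ell\to\ell_2$ and using (\ref{w2}), we find
\begin{equation}
|F_I|\lesssim\frac{\|\mathbf F\|}{(1+\ell_1)(1+\ell_2)}\qquad(|I|\ge2).
\label{w3}
\end{equation}
For $\ell_2<1$ this is trivial, so it holds in all cases.

\subsection{Uniform approximation}

We return to (\ref{rN}). Now $\ell_1$ and $\ell_2$ are the distances in $\mathbb C$ from $x$ to the nearest and the second nearest root $x_j(t)$.

The function $\Phi$ is smooth on the Grassmannian of $N$-planes in $H$, which is a compact submanifold of projective space. It is therefore bounded and Lipschitz. By (\ref{L}), replacing $\mathbf F$ in (\ref{rN}) by another nonzero decomposable vector $\mathbf F'$ changes the result by $O(\|\mathbf F-\mathbf F'\|/\|\mathbf F\|)$. We make two choices:
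\[
\mathbf F'=\Theta\,p_0\wedge\dots\wedge p_{N-1},\qquad
\mathbf F''=p_0\wedge\dots\wedge p_{N-2}\wedge(\Theta\,p_{N-1}+\Theta_x\,p_N).
\]
By (\ref{w2}) and (\ref{w3}), their relative distances from $\mathbf F$ are $O((1+\ell_1)^{-1})$ and $O((1+\ell_1)^{-1}(1+\ell_2)^{-1})$. If one of them vanishes, its relative distance is one, and the corresponding bound below follows from the boundedness of $\Phi$.

The vector $\mathbf F'$ gives $r^{[N]}$. To evaluate $\Phi$ on $\mathbf F''$, we apply (\ref{gs}) to $\varphi$. It shows that the components of $e_{N-1}$ and $e_N$ orthogonal to $e_0,\dots,e_{N-2}$ take the values $u_0^{[N-1]}$ and $u_1^{[N-1]}$ at $y=0$. It also shows that any combination $v$ of these two components has $\|v\|^2=|v(0)|^2/(2\alpha)$, since $\lambda(\zeta)-\lambda_0=O(\zeta^2)$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{For all $(x,t)$ and all parameters $a_j$,}
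\begin{gather}
r_N=r^{[N-1]}+\frac{4\alpha f\bar g}{|f|^2+|g|^2}+O\Big(\frac1{(1+\ell_1)(1+\ell_2)}\Big),\quad
\begin{pmatrix}f\\g\end{pmatrix}=\Theta\,u_0^{[N-1]}+\Theta_x\,u_1^{[N-1]},
\label{main}\\
|r_N-r^{[N]}|\lesssim\frac1{1+\ell_1}.
\label{up}
\end{gather}
\emph{Where $\Theta=\Theta_x=0$, any nonzero $(f,g)$ may be used.}
\medskip

Thus $r_N$ is close to the first-order solution on $r^{[N-1]}$ with $z_1$ replaced by $\Theta/\Theta_x$. Within a bounded distance of an isolated root, $\Theta/\Theta_x=x-x_j(t)+O(1/\ell_2)$, so each isolated root carries one first-order wave. This extends the splitting into first-order peaks found on the plane wave \cite{yy1,yy2} to all our backgrounds, and it needs no scaling assumption on the parameters.

Far from the roots, put $w=\Theta_x/\Theta=\sum_j(x-x_j)^{-1}$ and expand (\ref{main}) in $w$. The vector $u_0^{[N-1]}$ is bounded away from zero by (ii) and (iii). Omitting the superscript $[N-1]$ on $u_0=(f_0,g_0)^T$ and $\Delta$, we obtain for large $\ell_1$
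\begin{equation}
r_N-r^{[N]}=\frac{4\alpha}{|u_0|^4}\big(\bar w\bar\Delta f_0^2-w\Delta\bar g_0^2\big)+O(\ell_1^{-2}).
\label{tail}
\end{equation}

We shall also need the intensity. Let
\[
T=\log\frac{\|LF_1\wedge\dots\wedge LF_N\|^2}{\|e_0\wedge\dots\wedge e_{N-1}\|^2}.
\]
The numerator and the denominator are the Gram determinants of $r_N$ and $r^{[N]}$. So (\ref{phi}), (\ref{L}) and (\ref{w1}) give
\begin{equation}
|r_N|^2-|r^{[N]}|^2=T_{xx},\qquad T=\sum_{j=1}^n\log(1+|x-x_j|^2)+O(1).
\label{T1}
\end{equation}
For large $\ell_1$, the comparison of $\mathbf F$ with $\mathbf F'$ gives
\begin{equation}
T=\log|\Theta|^2+O(1/\ell_1).
\label{T2}
\end{equation}

\subsection{Localization criterion}

Define
\begin{equation}
\delta(t)=\sup_{x\in\mathbb R}|r_N-r^{[N]}|,\qquad h(t)=\min_j|\im x_j(t)|.
\end{equation}
We call $r_N$ a RW if $\delta(t)\to0$ as $t\to\pm\infty$. The roots are bounded on bounded time intervals, so by (\ref{up}) this is equivalent to $r_N-r^{[N]}\to0$ as $x^2+t^2\to\infty$.

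On the $dn$ and $cn$ waves this agrees with the definition in Ref.~\cite{cpw}, which allows arbitrary translations and phase rotations of the seed. Indeed, $r^{[N]}$ is such a transform by (\ref{shift}). For any other transform $\tilde r$, periodicity and (\ref{up}) give $\sup_x|r^{[N]}-\tilde r|=\limsup_{x\to\infty}|r_N-\tilde r|$. Hence $\delta\le2\sup_x|r_N-\tilde r|$.

The bound $\delta\lesssim1/(1+h)$ follows from (\ref{up}). For a lower bound, fix $t$ and let $x_0$ be the real part of a root with $|\im x_j|=h$. Let $M\ge3$. Among the $n+1$ disjoint intervals $(M^{2l}(1+h),M^{2l+2}(1+h))$, $0\le l\le n$, one contains none of the numbers $|x_0-x_j|$. For this $l$ put $\ell=M^{2l+1}(1+h)$.

Consider the second difference $T(x_0+\ell)+T(x_0-\ell)-2T(x_0)$ and use (\ref{T1}). A root with $|x_0-x_j|\le\ell/M$ contributes at least $2\log(M^2/8)>0$, and there is at least one such root. Every other root has $|x_0-x_j|\ge M\ell$ and contributes at least $-2\log4$. We can therefore fix $M$, depending only on $N$, the background and the edge, so that the second difference is at least one. Then $T_{xx}\ge\ell^{-2}$ at some point. Since $r_N$ and $r^{[N]}$ are uniformly bounded, $\delta\gtrsim(1+h)^{-2}$.

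On the $dn$ and $cn$ waves this can be sharpened, and it suffices to do so for large $h$. For $h\ge1$, the function $\log|\Theta|^2$ also equals the sum in (\ref{T1}) up to $O(1)$. The same argument shows that its second difference is at least one for some $\ell\asymp h$. Hence $|w|\gtrsim1/h$ at some point. Since $|w_x|\le n/h^2$, this bound persists over a full period when $h$ is large. In that period choose the point where $|\nu|$ in (\ref{nu}) is maximal. By (\ref{par}), $|\nu|$ is the same for $u_0$ and $u_0^{[N-1]}$. The leading term of (\ref{tail}) then has modulus $\gtrsim|w||\nu|\gtrsim1/h$, and the remainder is $O(h^{-2})$.

\medskip\noindent\textbf{Result 2.} \emph{At any simple band edge, for all $t$ and all parameters $a_j$,}
\begin{equation}
\frac1{(1+h(t))^2}\lesssim\delta(t)\lesssim\frac1{1+h(t)}.
\label{two}
\end{equation}
\emph{In particular, $r_N$ is a RW if and only if $h(t)\to\infty$ as $t\to\pm\infty$. On the $dn$ and $cn$ waves, $\delta(t)\asymp1/(1+h(t))$.}
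\medskip

Several distinct edges may be used at once, each with its own order and parameters. The proof of (\ref{gs}) is unchanged when $\eta$ runs over a union of discs and each step divides by $\eta$ only on the disc in use. Then $H$ and $L$ become direct sums, and $\mathbf F$ and $\mathbf F'$ become exterior products over the edges. Applying (\ref{w1})--(\ref{w3}) to each factor gives (\ref{up}), (\ref{T1}) and hence (\ref{two}), with the roots from all edges taken together. So the combined solution is a RW exactly when each single-edge solution is one.

\section{Modulation instability and localization}

From now on the parameters $a_j$ are fixed, and constants may depend on them.

If $(f,g)^T$ solves the Lax pair, then $f^2-\bar g^2$ solves the linearization of (\ref{eq}) \cite{ud,sms}. Taking $\zeta=i\theta/2$ in (\ref{edge}), with $\theta$ real, gives a perturbation that is bounded in $x$ and has modulation wavenumber $\theta$. Its growth rate is
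\begin{equation}
2\re\omega(i\theta/2)=-\theta\im\omega_1+\tfrac14\theta^3\im\omega_3+O(\theta^5).
\end{equation}
Thus $|\im\omega_1|$ is the slope at $\theta=0$ of the MI gain of the band that ends at $\lambda_0$.

To locate the roots we use the homogeneity of $\Theta$. With the real cube root of $t$,
\begin{equation}
\Theta(z)=t^{n/3}\,\Theta\big(t^{-1/3}z_1,\ \omega_3+a_3/t,\ t^{-5/3}z_5,\ \dots\big).
\label{scale}
\end{equation}
As $|t|\to\infty$, all arguments after the second are $O(|t|^{-2/3})$. The leading coefficient in the first argument is constant, so
\begin{equation}
x_j(t)=-\omega_1t+O(|t|^{1/3}).
\label{roots}
\end{equation}

\subsection{Gain with nonzero slope}

Let $\im\omega_1\ne0$. Then $h\asymp|t|$ for large $|t|$ by (\ref{roots}), so $r_N$ is a RW.

To compute its excess intensity, put $z_0=x+\omega_1t$, and let $\vartheta$ be a smooth compactly supported function equal to one near zero. By (\ref{T1}),
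\[
\iint\big(|r_N|^2-|r^{[N]}|^2\big)\vartheta(|z_0|/\ell)\,dx\,dt=\iint T\,\partial_x^2\vartheta(|z_0|/\ell)\,dx\,dt.
\]
The function $\partial_x^2\vartheta(|z_0|/\ell)$ has integral zero and bounded $L^1$ norm. On its support $|z_0|\asymp\ell$ and $|t|\lesssim\ell$. There (\ref{T2}) and (\ref{roots}) give $T=2n\log|z_0|+\log|c_N|^2+O(\ell^{-2/3})$.

Use $\re z_0$ and $\im z_0$ as coordinates, which introduces the factor $1/|\im\omega_1|$. By rotational symmetry, $\partial_x^2$ may be replaced by half the Laplacian in the term with $\log|z_0|$. The Laplacian of $\log|z_0|$ is $2\pi$ times the Dirac mass, so the limit is $2\pi n/|\im\omega_1|$.

\medskip\noindent\textbf{Result 3.} \emph{If $\im\omega_1\ne0$, then $r_N$ is a RW for all $N$ and all parameters, and}
\begin{equation}
|\im\omega_1|\,\lim_{\ell\to\infty}\iint\big(|r_N|^2-|r^{[N]}|^2\big)\,\vartheta\Big(\frac{|x+\omega_1t|}{\ell}\Big)\,dx\,dt=\pi N(N+1).
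\label{sum}
\end{equation}

Ankiewicz and Akhmediev \cite{aa} associated the triangular numbers $N(N+1)/2$ with RWs on the plane wave. Equation (\ref{sum}) gives such a count on each of our backgrounds, with the MI slope as its only scale.

\subsection{Gain with zero slope}

Let $\omega_1$ be real and $\omega_3\neq0$. Put $Q_N(\rho)=\Theta(\rho,1,0,\dots,0)$, so that
\[
Q_1=\rho,\qquad Q_2=\frac{\rho^3}3-1,\qquad Q_3=\frac{\rho^6}{45}-\frac{\rho^3}3-1 .
\]
Up to scaling these are the Yablonskii--Vorob'ev polynomials \cite{ko}, all of whose roots $\rho_j$ are simple \cite{fou}. The implicit function theorem applied to (\ref{scale}) gives
\begin{equation}
x_j(t)=-\omega_1t-a_1+\omega_3^{1/3}\rho_j\,t^{1/3}+O(|t|^{-1/3}).
\end{equation}
So $h\asymp|t|^{1/3}$ if none of the numbers $\omega_3^{1/3}\rho_j$ is real, and $h$ is bounded otherwise.

By homogeneity, every power of $\rho$ in $Q_N$ is congruent to $n$ modulo 3. The set of roots is therefore invariant under rotation by $2\pi/3$. Hence some $\omega_3^{1/3}\rho_j$ is real exactly when some $\omega_3\rho_j^3$ is real. If $N\equiv1\pmod3$, then $n\equiv1\pmod 3$ and $Q_N(0)=0$. Otherwise $3$ divides $n$, so a root at zero would be at least triple, and therefore $Q_N(0)\neq0$. Result 2 now yields the following.

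\medskip\noindent\textbf{Result 4.} \emph{If $\omega_1$ is real and $\omega_3\neq0$, then $r_N$ is a RW if and only if}
\begin{equation}
\im(\omega_3\rho^3)\neq0\quad\text{\emph{for every root $\rho$ of $Q_N$}}.
\label{crit}
\end{equation}
\emph{In that case $h\asymp|t|^{1/3}$ for large $|t|$. The condition does not involve the $a_j$, and it always fails when $N\equiv1\pmod3$.}
\medskip

When (\ref{crit}) fails, an isolated root stays within a bounded distance of the real axis. By Result 1 it carries a first-order algebraic soliton that persists as $t\to\pm\infty$.

\subsection{The $dn$ and $cn$ waves}

For the $dn$ wave, $\lambda_0$ and $\beta$ are real and $\im\mu=1$. Then (\ref{om}) gives
\begin{equation}
\im\omega_1=\frac{2k'(1+k')}{E/K+k'}\neq0
\end{equation}
for every $\epsilon$.

For the $cn$ wave we have $4\lambda_0^2=b+2is$ and $b^2=1-4s^2$. Consequently
\begin{align}
2\lambda_0\mu&=ik-k'+2\epsilon(1-6s^2+3ibs),\label{m1}\\
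2\lambda_0(3\lambda_0\mu'+\mu)&=ik-k'+2\epsilon(7-48s^2+24ibs).\label{m2}
\end{align}
Substituting (\ref{m1}) into (\ref{om}), we find
\begin{equation}
\im\omega_1=\frac{2s\,[\,k'(k^2-m)+2\epsilon D\,]}{m^2+s^2},\qquad D=3bs^2+m(1-6s^2).
\end{equation}
Since $k^2-m=1-E/K>0$, the slope vanishes exactly when $D\ne0$ and $\epsilon$ equals
\begin{equation}
\epsilon_*(k)=-\frac{k'\,(1-E/K)}{2\big[3k^2k'^2(2k^2-1)+(E/K-k'^2)(1-6k^2k'^2)\big]}.
\label{eps}
\end{equation}
The two edges have opposite critical values.

We now compute $\omega_3$ at $\epsilon=\epsilon_*$. Because $\omega_1$ is real, $\lambda_0\beta\mu=\gamma(\beta+m)$ with $\gamma$ real. The real part of (\ref{m1}) gives $2\gamma=k'k^2(2-3k^2)/D$. Equation (\ref{om}) becomes
\[
\omega_3=\frac{8\,[\,4\lambda_0^2m\gamma-s^2\lambda_0(3\lambda_0\mu'+\mu)\,]}{3(m+is)^3}.
\]
Inserting (\ref{m2}) and $2\epsilon_*D=-k'(k^2-m)$, we obtain
\begin{align}
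\omega_3&=\frac{4k'k^2Z}{3D(m+is)^3},\label{o3}\\
Z&=D(k'^2-is)+k'^2(k^2-m)(7-48s^2+24ibs)+(2-3k^2)m(b+2is).\nonumber
\end{align}
With $q=k^2$, the real and imaginary parts are $\re Z=s^2A_1+mA_2$ and $\im Z=s(21bs^2+mA_3)$, where
\[
A_1=42q^2-39q+4,\quad A_2=42q^3-90q^2+55q-8,\quad A_3=42q^2-72q+27.
\]
It follows that
\[
21b\re Z-s^{-1}A_1\im Z=m(21bA_2-A_1A_3)=30m(1-q)(2-3q).
\]
So $Z\ne0$ for $q\neq2/3$. At $q=2/3$ we have $\im Z=\tfrac73s(k^2-m)\neq0$. Hence $\omega_3\ne0$ on the whole critical curve, and Result 4 applies at each of its points.

It remains to test (\ref{crit}) for a root $\rho\neq0$. By (\ref{o3}), the condition reads
\begin{equation}
\im\big[\rho^3Z\,(m-is)^3\big]\neq0.
\label{test}
\end{equation}
The root $\rho$ is algebraic, because $Q_N$ has rational coefficients. Suppose that $k$ is algebraic too. By Schneider's theorem \cite{sch}, $K$ and $E$ are then linearly independent over the algebraic numbers. So $m$ is transcendental. In particular $D\neq0$, since $b$ and $1-6s^2$ do not vanish together.

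Regard the bracket in (\ref{test}) as a polynomial in $m$. It is nonzero, its degree is at most four, and its coefficients are algebraic. If (\ref{test}) failed, the transcendence of $m$ would force all these coefficients to be real. The triple root $is$ would then be accompanied by a triple root $-is$, which is impossible in degree four. Thus (\ref{test}) holds for every algebraic $k$.

For fixed $\rho$, the left side of (\ref{test}) is a real-analytic function of $k\in(0,1)$. We have just shown that it is not identically zero, so its zeros are isolated. For $N\not\equiv1\pmod3$, let $\Sigma_N$ be the set of $k$ at which (\ref{test}) fails for some root of $Q_N$. This set is discrete in $(0,1)$ and contains no algebraic number. Combining Results 2--4, we reach the classification.

\medskip\noindent\textbf{Result 5.} \emph{For either edge and all parameters $a_j$, the following hold. The rates refer to $t\to\pm\infty$.}
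\begin{itemize}
\item[(a)] \emph{On the $dn$ wave, $r_N$ is a RW for all $k$, $\epsilon$ and $N$, and $\delta(t)\asymp|t|^{-1}$.}
\item[(b)] \emph{On the $cn$ wave the same is true, unless $D\neq0$ and $\epsilon=\epsilon_*(k)$.}
\item[(c)] \emph{On the $cn$ wave with $\epsilon=\epsilon_*(k)$, $r_N$ is a RW if and only if $N\not\equiv1\pmod3$ and $k\notin\Sigma_N$. In that case $\delta(t)\asymp|t|^{-1/3}$, and otherwise $\delta(t)\asymp1$. For algebraic $k$ the condition is simply $N\not\equiv1\pmod3$.}
\end{itemize}

As an example take $k=1/2$ and $k'>0$. The tabulated values $K\approx1.6858$ and $E\approx1.4675$ give $\epsilon_*\approx0.19$, close to the value $0.2$ used with this modulus in Ref.~\cite{sms}. At $\epsilon_*$ the first-order solution is not a RW. The solutions of second and third order are RWs, and the solution of fourth order again leaves a soliton.

\section{Conclusion}

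We have analyzed the solutions of arbitrary order generated at a simple band edge of the FONLS equation, on elliptic backgrounds and on finite-gap backgrounds of any genus. They obey the one-fold approximation (\ref{main}) uniformly in space, time and parameters. Their distance to the background is controlled from both sides by the distance of the roots of $\Theta$ from the real axis. When the MI gain at the edge has nonzero slope, all orders are RWs and satisfy (\ref{sum}). On the critical curve (\ref{eps}) of the $cn$ wave, localization depends on $N$ modulo 3, and the RWs decay as $|t|^{-1/3}$.

The proofs of Results 1--4 use the time matrix only through its vanishing trace and its covariance under (\ref{dt}). They therefore apply to every equation of the focusing NLS hierarchy. If $\omega_1$ is real and $\omega_3=0$, Result 2 still decides localization, but we have not reduced it to an algebraic test like (\ref{crit}). This case does not occur for the $dn$ and $cn$ waves of Eq.~(\ref{eq}).

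\end{document}
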